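\documentclass[12pt,reqno]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{question}{Question}[section]
\newtheorem{problem}{Problem}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}

\def\rd{\mathrm d}
\def\vol{\operatorname{vol}_u}
\def\Ptop{P_{\operatorname{top}}}

\title{Construction of equilibrium states by Jensen's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In \cite{DQ}, Dong and Qiao give conditions on a diffeomorphism under which
weighted volumes on any unstable disk generate equilibrium states for every
continuous potential. We give a short proof of their criterion, in both its
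partially hyperbolic and its nonuniformly hyperbolic form. The entropy of a
limit measure is estimated by one application of Jensen's inequality. Neither
unstable entropy nor Misiurewicz's lemma is needed.
\end{abstract}

\maketitle

\section{Introduction}

An equilibrium state is an invariant measure that maximizes the sum of its
entropy and the integral of a potential. For many smooth systems, natural
candidates can be written down explicitly, and the difficulty is to show that
they have enough entropy. The purpose of this paper is to give a simple way of
doing so for the measures studied by Dong and Qiao \cite{DQ}.

\subsection{Some history}

\subsubsection{Markov partitions and specification}
Sinai and Bowen constructed equilibrium states of uniformly hyperbolic systems
by symbolic coding \cite{Sin72,Bow75a}. Bowen also gave an argument that uses
only expansivity and specification \cite{Bow75b}. These methods have been
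extended to nonuniform settings by Sarig \cite{Sa13} and by Climenhaga and
Thompson \cite{CT16}, respectively. Both ask more of the potential than
continuity.

\subsubsection{Geometric construction}
Pesin and Sinai obtained Gibbs $u$-states by averaging the iterates of the
volume on an unstable disk \cite{PS82}. Climenhaga, Pesin and Zelerowicz
treated other potentials by starting from a different measure on the disk
\cite{CPZ}. Parmenter and Pollicott kept the volume and multiplied it by a
density that changes with time. Their construction allows all continuous
potentials. It applies to hyperbolic attractors \cite{PP1} and to some
partially hyperbolic ones \cite{PP2}. Dong and Qiao \cite{DQ} extended it to
weakly expanding foliations with subexponential growth in the transverse
direction. Their applications include certain exponentially mixing
diffeomorphisms, the Katok map and almost Anosov diffeomorphisms.

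\subsection{Motivation}

The proof in \cite{DQ} goes through unstable entropy and unstable pressure,
building on Hu, Hua and Wu \cite{HHW}. The statement, however, involves only
ordinary entropy and pressure.

\begin{question}
Can the entropy of a limit measure be estimated directly from the formula for
the densities?
\end{question}

It can, for the following reason. Let $Z_n(\phi)$ be the normalizing constant
of the $n$-th density for the potential $\phi$, and let $\mu_n$ be the
resulting time average. For any other potential $\psi$, Jensen's inequality
gives
\begin{equation}\label{idea}
\frac1n\log Z_n(\phi)-\int\phi\,\rd\mu_n
\leq \frac1n\log Z_n(\psi)-\int\psi\,\rd\mu_n .
\end{equation}
We code orbits by a finite partition and let $e^{\psi}$ be the probability,
under $\mu_n$ itself, of the present symbol given the next $q$ symbols. Since
probabilities sum to one, $Z_n(\psi)$ turns out to be bounded in $n$. The
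remaining term $-\int\psi\,\rd\mu_n$ is exactly a conditional entropy of
$\mu_n$.

\subsection{Main results}

Let $f$ be a diffeomorphism of a closed Riemannian manifold $M$. The
hypotheses of \cite{DQ} are as follows; the terminology is recalled in
\S\ref{prelim}.

\begin{itemize}
\item[{\bf (C1)}] There are invariant foliations $W^u$ and $W^{cs}$ of one of
two kinds.
\begin{itemize}
\item[(i)] The map $f$ is $C^1$ and partially hyperbolic, $W^u$ is its
unstable foliation, and $W^{cs}$ is tangent to $E^c\oplus E^s$.
\item[(ii)] The map $f$ is $C^{1+\alpha}$, the foliations $W^u$ and $W^{cs}$
extend its unstable and stable laminations, and $W^u$ is expanding in the sense
of Definition \ref{expanding}.
\end{itemize}

\item[{\bf (C2)}] To each $\epsilon>0$ corresponds an increasing function
$g^\epsilon:\mathbb N\to(0,\infty)$, with $\log g^\epsilon(n)=o(n)$, such that
$d^{cs}(f^ny,f^nz)\leq\epsilon$ whenever $z\in W^{cs}_{\mathrm{loc}}(y)$ and
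$d^{cs}(y,z)\leq\epsilon/g^\epsilon(n)$.

\item[{\bf (C3)}] To each $x\in M$ and $\delta,\epsilon>0$ corresponds a
sequence of times $h^\epsilon_{x,\delta}(n)\in\mathbb N$, with
$h^\epsilon_{x,\delta}(n)=o(n)$, such that the set
$f^{h^\epsilon_{x,\delta}(n)}\bigl(\overline{W^u(x,\delta)}\bigr)$ meets
$W^{cs}(y,\epsilon/g^\epsilon(n))$ for every $y\in M$.
\end{itemize}

We write $E^u$ for the tangent distribution of $W^u$ and $\vol$ for the
Riemannian volume on its leaves. We set $\Phi^u=-\log|\det(Df|E^u)|$ and
$S_n\phi=\sum_{k=0}^{n-1}\phi\circ f^k$.

\begin{theorem}[\cite{DQ} Theorem 1.1]\label{main}
Assume {\bf (C1)}--{\bf (C3)}. Let $\phi:M\to\mathbb R$ be continuous, and let
$D=W^u(x,\delta)$, where $x\in M$ and $\delta>0$ are arbitrary. For $n\geq1$
put
\begin{equation}\label{measures}
\begin{gathered}
Z_n=\int_D e^{S_n(\phi-\Phi^u)}\,\rd\vol,\qquad
\lambda_n=\frac{e^{S_n(\phi-\Phi^u)}}{Z_n}\,\vol|_D,\\
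\mu_n=\frac1n\sum_{k=0}^{n-1}f^k_*\lambda_n .
\end{gathered}
\end{equation}
Then all weak* limit points of $(\mu_n)$ are equilibrium states for $\phi$.
\end{theorem}

The pressure formula in \cite[Theorem 5.1]{DQ} comes out of the same argument.

\begin{corollary}\label{formula}
In the setting of Theorem \ref{main}, $\frac1n\log Z_n$ converges to
$\Ptop(f,\phi)$.
\end{corollary}

\subsection{Comparison with other works}

The closest earlier arguments are those of \cite{PP1,PP2,DQ}. From them we
keep the plan, due to Parmenter and Pollicott, of comparing the growth of
$Z_n$ both with the pressure and with the entropy of a limit measure. The
geometric input is also theirs in substance. Lemma \ref{upper} is a form of
the volume bound used in all three papers, and we use {\bf (C2)} and
{\bf (C3)} to shadow orbits as Dong and Qiao do.

The main simplification is in the entropy estimate. The earlier proofs replace
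$S_n\phi$ by a constant on each cell of a dynamical partition and estimate the
entropy of $\lambda_n$. They then transfer the estimate to $\mu_n$ by
Misiurewicz's decomposition of time into blocks \cite{Mi76}, and finally shrink
the partition to remove the error. In \cite{DQ} this is done conditionally on
measurable partitions subordinate to the leaves, which also calls for
martingale convergence and a semicontinuity argument. Proposition \ref{jensen}
replaces all these steps. It works with one finite partition, makes no
approximation of $\phi$, and never involves the entropy of $\lambda_n$.

The pressure estimate is shorter as well. We bound $Z_n$ from below by
integrating over disjoint Bowen balls. No net in $f^nD$ has to be constructed,
and unstable pressure does not appear. The opposite bound, which has its own
proof in \cite{PP2,DQ}, becomes a corollary. H\"older continuity of $Df$ is not
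used anywhere.

The two ingredients of Proposition \ref{jensen} are classical. The convexity
expressed by \eqref{idea} underlies the large deviation approach of Kifer
\cite{Ki90}. Amroun \cite{Am13} uses that approach to construct equilibrium
states, assuming that entropy is upper semicontinuous. Using the logarithm of
a conditional probability as a potential goes back to Ledrappier's work on
$g$-measures \cite{Le74}, and the version with finite memory is the Markov
approximation of information theory \cite{AC88,Sh96}. Our contribution is to
observe that this potential, formed from the non-invariant measure $\mu_n$,
gives the entire entropy estimate needed for Theorem \ref{main}.

The applications in \cite[Theorems 1.2--1.4]{DQ} are deduced there from the
criterion by checking its hypotheses. We do not revisit those verifications.

\subsection{Further problems}

Proposition \ref{jensen} holds for each $n$, with an explicit error term.

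\begin{problem}
When the equilibrium state is unique, under what further assumptions does this
inequality lead to a rate of convergence for $\mu_n$?
\end{problem}

\subsection*{Structure of this paper}
Notation and standard facts are collected in \S\ref{prelim}. Two volume bounds
are proved in \S\ref{volume}, and the entropy estimate in \S\ref{entropy}. In
\S\ref{growth} we bound $Z_n$ from below and deduce Theorem \ref{main} and
Corollary \ref{formula}.

\section{Preliminaries}\label{prelim}

\subsection{Entropy and pressure}

For a finite Borel partition $\beta$, let
$\beta_i^j=\bigvee_{k=i}^jf^{-k}\beta$. For a probability measure $\nu$,
invariant or not, let $H_\nu(\beta)=-\sum_{B\in\beta}\nu(B)\log\nu(B)$ and
\[
H_\nu(\beta|\beta_1^q)=H_\nu(\beta_0^q)-H_\nu(\beta_1^q).
\]
Put $d_n(y,z)=\max_{0\leq j<n}d(f^jy,f^jz)$, and let $B(y,n,\epsilon)$ be the
open $d_n$-ball of radius $\epsilon$ about $y$. A set is
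{\bf $(n,\epsilon)$-separated} if its points are at mutual $d_n$-distance
greater than $\epsilon$. Let $N(\phi,n,\epsilon)$ be the supremum of
$\sum_{y\in E}e^{S_n\phi(y)}$ over all such sets $E$.

We use the following textbook facts.

\begin{theorem}[\cite{Wa82} Lemma 8.5 and Theorems 4.14, 9.4, 9.10]\label{facts}
Let $f$ be a continuous map of a compact metric space, $\mu$ an invariant Borel
probability measure and $\phi$ a continuous function.
\begin{itemize}
\item[(1)] There are finite Borel partitions whose elements have arbitrarily
small diameter and $\mu$-null boundary.
\item[(2)] For each finite Borel partition $\beta$,
$\lim_{q\to\infty}H_\mu(\beta|\beta_1^q)=h_\mu(f,\beta)\leq h_\mu(f)$.
\item[(3)] $\Ptop(f,\phi)=\lim_{\epsilon\to0}\varliminf_{n\to\infty}
\frac1n\log N(\phi,n,\epsilon)$.
\item[(4)] $h_\mu(f)+\int\phi\,\rd\mu\leq\Ptop(f,\phi)$.
\end{itemize}
\end{theorem}

The measure $\mu$ is an {\bf equilibrium state} for $\phi$ when equality holds
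in (4).

\subsection{Expanding foliations and partial hyperbolicity}

For $*\in\{u,cs\}$, we denote by $d^*$ the length metric along the leaves of
$W^*$, so that $d\leq d^*$. The open $d^*$-ball of radius $\rho$ about $y$ is
$W^*(y,\rho)$, and $W^{cs}_{\mathrm{loc}}(y)$ is a local leaf of size
independent of $y$. We also put
\[
W^u(y,n,\epsilon)=\bigcap_{j=0}^{n-1}f^{-j}W^u(f^jy,\epsilon).
\]
Throughout, $L\geq1$ is an upper bound for $\|Df\|$ and $\|Df^{-1}\|$. As
usual, a continuous foliation with $C^1$ leaves is understood to have a
continuous tangent distribution. Its leaves are complete, so closed balls in a
leaf are compact.

\begin{definition}[\cite{DQ} Definition 3.1]\label{expanding}
An invariant continuous foliation $W^u$ with $C^1$ leaves is {\bf expanding}
if each disk $D=W^u(x,\delta)$ has the following property for all sufficiently
large $n$. For every $\epsilon>0$ and every $F\subset D$,
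\[
f^nD\subset\bigcup_{y\in F}W^u(f^ny,\epsilon)
\quad\Longrightarrow\quad
D\subset\bigcup_{y\in F}W^u(y,n,\epsilon).
\]
\end{definition}

In case (i) of {\bf (C1)}, the unstable foliation is again a continuous
foliation with $C^1$ leaves \cite{HPS}. The only other consequence of partial
hyperbolicity that we use is that, for some $C\geq1$,
\begin{equation}\label{backward}
\|Df^{-j}|E^u\|\leq C\qquad\text{for all }j\geq0 .
\end{equation}

In both cases, small pieces of leaves are uniformly close to Euclidean balls.

\begin{lemma}\label{local}
For a continuous foliation $W^u$ with $C^1$ leaves, there is $r_0>0$ such that:
\begin{itemize}
\item[(1)] if $d^u(y,z)<r_0$, then $d^u(y,z)\leq2d(y,z)$;
\item[(2)] $\sup_y\vol W^u(y,r_0)<\infty$, and $\inf_y\vol W^u(y,\rho)>0$ for
every $\rho>0$.
\end{itemize}
\end{lemma}

\begin{proof}
Use exponential coordinates at $y$. Since $E^u$ is uniformly continuous, the
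leaf near $y$ is a $C^1$ graph over the ball of radius $2r_0$ in $E^u_y$, with
$r_0$ independent of $y$. The slope of the graph and the distortion of the
chart tend to zero with $r_0$, uniformly in $y$. For small $r_0$, the
parametrization $\gamma$ of the graph therefore satisfies
\[
2^{-1/2}|a-b|\leq d(\gamma a,\gamma b)\leq d^u(\gamma a,\gamma b)
\leq2^{1/2}|a-b| .
\]
In particular the graph contains $W^u(y,r_0)$, and both assertions follow.
\end{proof}

\section{Volume along expanding foliations}\label{volume}

From now on we fix $\phi$ and $D=W^u(x,\delta)$. Define finite Borel measures
on $M$ by
\[
\sigma_n(A)=\vol\bigl(f^n(A\cap D)\bigr).
\]
The Jacobian of $f^n$ along the leaves is $e^{-S_n\Phi^u}$, so \eqref{measures}
becomes
\begin{equation}\label{tilt}
Z_n=\int e^{S_n\phi}\,\rd\sigma_n,\qquad
\lambda_n=Z_n^{-1}e^{S_n\phi}\sigma_n .
\end{equation}
We need one upper and one lower bound for $\sigma_n$. The first does not use
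expansion.

\begin{lemma}\label{upper}
There are $r,K>0$ such that $\sigma_n(A)\leq K$ for every $n\geq1$ and every
Borel set $A$ of $d_n$-diameter at most $r$.
\end{lemma}

\begin{proof}
Put $r=r_0/(3L)$ and cover $D$ by leaf balls $D_1,\dots,D_J$ of radius $r$. Let
$y,z\in A\cap D_i$, so that $d^u(y,z)\leq2r$. If $d^u(f^jy,f^jz)\leq2r$, then
\[
d^u(f^{j+1}y,f^{j+1}z)\leq2Lr<r_0 .
\]
When $j+1<n$, Lemma \ref{local}(1) improves this bound to
$2d(f^{j+1}y,f^{j+1}z)\leq2r$. By induction, $d^u(f^ny,f^nz)<r_0$. Thus each
set $f^n(A\cap D_i)$ lies in a leaf ball of radius $r_0$, and we may take
$K=J\sup_y\vol W^u(y,r_0)$.
\end{proof}

\begin{lemma}\label{lower}
Assume {\bf (C1)} and let $0<\epsilon<\delta/2$. There is $c>0$ such that, for
all sufficiently large $n$,
\[
\sigma_n\bigl(B(z,n,\epsilon)\bigr)\geq c
\qquad\text{for every }z\in\overline{W^u(x,\delta/2)} .
\]
\end{lemma}

\begin{proof}
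The set $V=W^u(z,n,\epsilon)$ is open in the leaf and is contained in
$B(z,n,\epsilon)$. Its closure lies in $D$. By Lemma \ref{local}(2), it is
enough to find in $f^nV$ a leaf ball whose radius is independent of $n$ and $z$.

In case (i), the ball $W^u(f^nz,\epsilon/C)$ will do, by \eqref{backward}.

In case (ii), apply Definition \ref{expanding} to $F=D\setminus V$. The
conclusion of the implication fails, since no set $W^u(y,n,\epsilon)$ with
$y\in F$ contains $z$. Hence its hypothesis fails too: for some $w\in f^nD$,
the ball $W^u(w,\epsilon)$ misses $f^nF$. In particular $w\in f^nV$. The ball
is connected, and $f^nF$ contains the boundary of $f^nV$ in the leaf. Therefore
$W^u(w,\epsilon)\subset f^nV$.
\end{proof}

\section{Entropy of the limit measures}\label{entropy}

This section uses only Lemma \ref{upper}. Its results thus hold for any $C^1$
diffeomorphism and any invariant continuous foliation with $C^1$ leaves.

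\begin{theorem}\label{limit}
If $\mu_{n_i}\to\mu$ along a subsequence, then $\mu$ is invariant and
\[
\varlimsup_{i\to\infty}\frac1{n_i}\log Z_{n_i}\leq h_\mu(f)+\int\phi\,\rd\mu .
\]
\end{theorem}

We first prove the corresponding inequality at a finite time.

\begin{proposition}\label{jensen}
Let $r,K$ be as in Lemma \ref{upper}, and let $\beta=\{B_1,\dots,B_\ell\}$ be a
Borel partition of $M$ into sets of diameter at most $r$. For all $n,q\geq1$,
\[
\frac1n\log Z_n\leq H_{\mu_n}(\beta|\beta_1^q)+\int\phi\,\rd\mu_n
+\frac{\log(K\ell^q)}{n}.
\]
\end{proposition}

\begin{proof}
Write $[a_0\dots a_j]=\bigcap_{k=0}^jf^{-k}B_{a_k}$ and, with the convention
$0/0=0$, set
\[
p(a_0|a_1\dots a_q)
=\frac{\mu_n[a_0a_1\dots a_q]}{\sum_{b=1}^\ell\mu_n[b\,a_1\dots a_q]} .
\]
Regard $p$ as the function on $M$ that takes this value on $[a_0\dots a_q]$.
It is positive $\mu_n$-almost everywhere, and
$\int\log p\,\rd\mu_n=-H_{\mu_n}(\beta|\beta_1^q)$.

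The product $G=\prod_{k=0}^{n-1}p\circ f^k$ is constant on each set
$[a_0\dots a_{n+q-1}]$. These sets have $d_n$-diameter at most $r$, so Lemma
\ref{upper} gives
\begin{equation}\label{sum}
\int G\,\rd\sigma_n\leq K\sum_{a_0,\dots,a_{n+q-1}}\
\prod_{k=0}^{n-1}p(a_k|a_{k+1}\dots a_{k+q})\leq K\ell^q .
\end{equation}
For the last inequality, sum over $a_0,a_1,\dots,a_{n-1}$ in this order. Each
symbol, when its turn comes, occurs in just one remaining factor, and the sum
of that factor is at most $1$. The last $q$ symbols can be chosen in $\ell^q$
ways.

Since $f^k_*\lambda_n\leq n\mu_n$ for $0\leq k<n$, the function $G$ is positive
$\lambda_n$-almost everywhere. By \eqref{sum}, \eqref{tilt} and Jensen's
inequality,
\begin{align*}
\log\frac{K\ell^q}{Z_n}
&\geq\log\int Ge^{-S_n\phi}\,\rd\lambda_n
\geq\int S_n(\log p-\phi)\,\rd\lambda_n\\
&=n\int(\log p-\phi)\,\rd\mu_n
=-nH_{\mu_n}(\beta|\beta_1^q)-n\int\phi\,\rd\mu_n .\qedhere
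\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{limit}]
The measure $\mu$ is invariant because
$f_*\mu_n-\mu_n=\frac1n(f^n_*\lambda_n-\lambda_n)\to0$. By Theorem
\ref{facts}(1), there is a finite partition $\beta$ into sets of diameter at
most $r$ with $\mu$-null boundaries. By invariance, the elements of $\beta_0^q$
and $\beta_1^q$ also have $\mu$-null boundaries, so their $\mu_{n_i}$-measures
converge to their $\mu$-measures. For each fixed $q$, Proposition \ref{jensen}
therefore yields
\[
\varlimsup_{i\to\infty}\frac1{n_i}\log Z_{n_i}
\leq H_\mu(\beta|\beta_1^q)+\int\phi\,\rd\mu .
\]
Let $q\to\infty$ and apply Theorem \ref{facts}(2).
\end{proof}

\section{Generating equilibrium states from each disk}\label{growth}

It remains to show that $Z_n$ grows at least at the rate given by the pressure.

\begin{theorem}\label{pressure}
Under {\bf (C1)}--{\bf (C3)}, we have
$\varliminf_{n\to\infty}\frac1n\log Z_n\geq\Ptop(f,\phi)$.
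\end{theorem}

\begin{proof}
Fix a small $\epsilon\in(0,\delta/2)$. Let $c$ be given by Lemma \ref{lower},
and put
\[
\tau(\epsilon)=\sup\{|\phi(y)-\phi(z)|:d(y,z)\leq2\epsilon\}.
\]
For large $n$, set $t=h^\epsilon_{x,\delta/2}(n)+1$ and $m=n-t\geq1$.

Let $y\in M$. Condition {\bf (C3)}, applied to the point $f^{-1}y$, gives
$z_y\in\overline{W^u(x,\delta/2)}$ with
\[
d^{cs}(f^{-1}y,f^{t-1}z_y)<\epsilon/g^\epsilon(n)\leq\epsilon/g^\epsilon(j)
\qquad(1\leq j\leq n).
\]
Using {\bf (C2)} at the times $j=1,\dots,m$, we obtain
$d_m(y,f^tz_y)\leq\epsilon$.\footnote{The restriction to local leaves in
{\bf (C2)} is harmless. For small $\epsilon$ and all $v\in M$, we have
$W^{cs}(v,\epsilon/g^\epsilon(1))\subset W^{cs}(v,2L\epsilon)\subset
W^{cs}_{\mathrm{loc}}(v)$. Otherwise the first ball, being connected, would
contain a point of the local leaf at distance exactly $2L\epsilon$ from $v$.
Its image would be at distance at least $2\epsilon$ from $fv$ in the leaf,
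contrary to {\bf (C2)} at time $1$.}
Consequently
\[
f^tB(z_y,n,\epsilon)\subset B(y,m,2\epsilon).
\]
It follows that
$S_n\phi\geq S_m\phi(y)-n\tau(\epsilon)-t\|\phi\|_\infty$ on
$B(z_y,n,\epsilon)$. It also follows that the balls $B(z_y,n,\epsilon)$ are
pairwise disjoint when $y$ ranges over an $(m,4\epsilon)$-separated set. Each
of them has $\sigma_n$-measure at least $c$. Integrating $e^{S_n\phi}$ over
their union and taking the supremum over separated sets, we get
\[
Z_n\geq c\,e^{-n\tau(\epsilon)-t\|\phi\|_\infty}N(\phi,m,4\epsilon).
\]
Since $t/n\to0$ and $m/n\to1$,
\[
\varliminf_{n\to\infty}\frac1n\log Z_n
\geq\varliminf_{k\to\infty}\frac1k\log N(\phi,k,4\epsilon)-\tau(\epsilon).
\]
Let $\epsilon\to0$ and apply Theorem \ref{facts}(3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{formula}]
Suppose that $\mu_{n_i}\to\mu$. By Theorems \ref{pressure}, \ref{limit} and
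\ref{facts}(4), the measure $\mu$ is invariant and
\[
\Ptop(f,\phi)\leq\varliminf_{i\to\infty}\frac{\log Z_{n_i}}{n_i}
\leq\varlimsup_{i\to\infty}\frac{\log Z_{n_i}}{n_i}
\leq h_\mu(f)+\int\phi\,\rd\mu\leq\Ptop(f,\phi).
\]
So equality holds throughout, and $\mu$ is an equilibrium state. Every
subsequence of $(\mu_n)$ has a convergent subsequence, so the same equalities
show that $\frac1n\log Z_n\to\Ptop(f,\phi)$.
\end{proof}

\end{document}
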